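# Quadratically many combinatorial resultants are necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malić and Streinu proved that every planar rigidity circuit on $n$ vertices can be built from copies of $K_4$ by a tree of combinatorial resultants, possibly of exponential size. We show that $(n-4)^2$ operations suffice when intermediate circuits are reused. We also exhibit circuits that require $\Omega(n^2)$ operations and whose trees all have size $2^{\Omega(n)}$. The worst-case size and computation time of circuit polynomials are shown to be $2^{\Theta(n^2)}$. To obtain an exponential lower bound for every 3-connected circuit, we prove that every Laman graph has at least $2^{n-3}$ complex realizations.

## 1. Introduction

We identify a simple graph with its edge set. It is *independent* if $|F|\le 2|V(F)|-3$ for every nonempty subset $F$ of its edges. By the theorem of Pollaczek-Geiringer and Laman, this is linear independence of the rows of the generic planar rigidity matrix. A *Laman graph* is an independent graph with $2|V|-3$ edges. A *circuit* is a minimal dependent graph.

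For distinct circuits $A,B$ and $e\in A\cap B$, the *combinatorial resultant* is
$$\operatorname{CRes}(A,B,e)=(A\cup B)-e .$$
A *derivation* of $C$ is a sequence of vertex-labelled circuits ending in $C$, each of which is a $K_4$ or a combinatorial resultant of two earlier ones, its *children*. Its *length* is the number of members other than $K_4$'s. A *resultant tree* for $C$ is a binary tree of circuits with root $C$ and $K_4$ leaves, in which each internal node is a combinatorial resultant of its children.

The *circuit polynomial* $p_C\in\mathbb Z[x_e:e\in C]$ is the irreducible polynomial generating all rational polynomial relations among the squared edge lengths of planar placements of $C$.

### Previous results

Malić and Streinu [1, 2] proved that every circuit has a resultant tree in which children have fewer vertices than their parent. This gives at most $2^{n-4}-1$ operations. They compute $p_C$ along the tree using Sylvester resultants, factorization and ideal membership tests. Their later paper [3] studies the enumeration of decompositions.

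I know of no earlier subexponential upper bound, or superlinear lower bound, on the number of operations. Open Problems 2–4 of [1] ask about worst-case trees, families with only balanced trees, and the complexity of the construction. Open Problem 11 asks how many terms $p_C$ can have.

For a Laman graph $L$, let $c(L)$ be the number of congruence classes of placements in $\mathbb C^2$ with given generic squared edge lengths. Here *congruent* means that all pairwise squared distances agree. Jackson and Owen [4] proved $c(L)\ge2^{n-3}$ when $L$ is a planar graph, and conjectured it in general. It has been verified for $n\le12$ [5].

### New results

**Theorem 1.** Every circuit on $n$ vertices has a derivation of length at most $(n-4)^2$, computable in polynomial time.

**Theorem 2.** For every sufficiently large $n$ there is a circuit $C$ on $n$ vertices such that:

- (a) every resultant tree for $C$ contains a subdivided complete binary tree of height $\lfloor n/256\rfloor$, and so has at least $2^{\lfloor n/256\rfloor}$ leaves;
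- (b) every derivation of $C$ has length at least $\frac12\lfloor n/1024\rfloor^2$.

Thus the worst-case number of operations is $\Theta(n^2)$ with reuse and $2^{\Theta(n)}$ without it.

**Theorem 3.** Let $C$ be a circuit on $n$ vertices.

- (a) One can compute $p_C$ from $K_4$ polynomials with at most $(n-4)^2$ Sylvester resultants and factorizations, without Gröbner bases, in $2^{O(n^2)}$ bit operations.
- (b) If $C$ is a wheel, then $p_C$ has at least $2^{n^2/4-O(n\log n)}$ terms.
- (c) If $C$ is 3-connected, then each variable $x_e$ occurs in $p_C$ with more than $2^{n-3}$ different exponents. In particular $\deg_{x_e}p_C\ge 2^{n-3}$.

The time bound in (a) can also be obtained by direct linear algebra. The new points are the number of resultants and, by (b), the optimality of the exponent up to a constant. Part (c) comes from our proof of the Jackson–Owen bound.

**Theorem 4.** Every Laman graph on $n\ge3$ vertices satisfies $c(L)\ge 2^{n-3}$.

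This is sharp, since $c(K_3)=1$ and adding a vertex of degree two doubles $c$.

**Scope.** In Theorem 1 a child may have as many vertices as its parent, as is also allowed in the generalized trees of [2]. All nodes are still circuits and all leaves are $K_4$'s. I do not know whether polynomial length is possible with strictly decreasing vertex counts. Theorem 2 holds with or without that requirement.

**Standard facts used throughout.** A circuit $D$ has $2|V(D)|-2$ edges and minimum degree at least three. For every $f\in D$, the graph $D-f$ is Laman on $V(D)$. Wheels are circuits. If $L$ is Laman and $f\notin L$ joins two of its vertices, then $L+f$ contains a unique circuit $\Gamma(f,L)$, and this circuit contains $f$. Finally, *circuit elimination* says that $(A\cup B)-e$ contains a circuit whenever $A\ne B$ are circuits containing $e$.

## 2. Proof of Theorem 1

We run Gaussian elimination, arranging that every new edge passes through one vertex. This choice makes every pivot an exact combinatorial resultant.

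Assume $n\ge5$. The degrees sum to $4n-4>3n$, so some vertex $r$ has degree at least four. Let $v_1,\dots,v_q$ be its non-neighbours, so $q\le n-5$, and put $e_k=rv_k$.

Choose $f_0\in C$ not incident with $r$, and put $L_0=C-f_0$. For $k=1,\dots,q$, choose an edge $f_k\ne e_k$ of $\Gamma(e_k,L_{k-1})$ incident with $v_k$, and put
$$L_k=L_{k-1}+e_k-f_k .$$
Each $L_k$ is Laman on $V(C)$. No $f_j$ is incident with $r$, whereas all added edges are. Hence $f_j\notin L_k$ for $j\le k$, and we may define
$$D_{k,j}=\Gamma(f_j,L_k)\qquad(0\le j\le k\le q).$$
Note that $D_{0,0}=C$, and $D_{k,k}=\Gamma(e_k,L_{k-1})$ for $k\ge1$.

**Lemma 5.** Every $D_{k,j}$ contains the vertex $r$. For $j<k$, either $D_{k-1,j}=D_{k,j}$ or
$$D_{k-1,j}=\operatorname{CRes}(D_{k,j},D_{k,k},e_k).$$

*Proof.* We use induction on $k$, the case $k=0$ being clear. The circuit $P=D_{k,k}$ contains $e_k$, and hence $r$. Let $D=D_{k-1,j}$. If $f_k\notin D$, then $D\subseteq L_k+f_j$, so $D=D_{k,j}$.

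Suppose $f_k\in D$. Then $D$ contains $v_k$, and by induction it contains $r$. Thus $e_k$ joins two vertices of the Laman graph $D-f_j\subseteq L_{k-1}$. Uniqueness of the circuit in $L_{k-1}+e_k$ gives
$$P\subseteq D-f_j+e_k .$$
Eliminating $f_k$ from $D$ and $P$ gives a circuit inside $D+e_k-f_k\subseteq L_k+f_j$. This circuit must be $D_{k,j}$. It is not a proper subset of $D$, so it contains $e_k$, and hence $r$. It differs from $P$ because it contains $f_j$.

Therefore $(D_{k,j}\cup P)-e_k$ contains a circuit. It is also a subset of the circuit $D$, so it equals $D$. ∎

Consequently $C$ is obtained from $D_{q,0},\dots,D_{q,q}$ in at most $\sum_{k=1}^q k\le\binom{n-4}2$ operations.

In $L_q$ the vertex $r$ is adjacent to all the others. The graph $T=L_q-r$ has $n-2$ edges on $n-1$ vertices. It is acyclic because $L_q$ contains no wheel, so it is a tree.

For $u,v$ at distance at least two in $T$, let $W(u,v)$ be the wheel with hub $r$ whose rim is the $u$–$v$ path of $T$ together with $uv$. Each $D_{q,j}$ is such a wheel. At distance two, $W(u,v)$ is a $K_4$. At larger distance, let $w$ be the neighbour of $v$ on the path. Then
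$$W(u,v)=\operatorname{CRes}\bigl(W(u,w),\,K_{\{r,u,w,v\}},\,uw\bigr).$$
So all these wheels can be built with one operation per pair at distance at least three.

The tree has $n-2$ pairs at distance one. It has $\sum_v\binom{\deg v}{2}\ge\sum_v(\deg v-1)=n-3$ pairs at distance two. At most $\binom{n-3}{2}$ pairs remain, so the total length is at most
$$\binom{n-4}2+\binom{n-3}2=(n-4)^2 .$$
Each $\Gamma(f,L)$ is computable in polynomial time by the pebble game [6]. ∎

## 3. Proof of Theorem 2

The argument is inspired by expansion-based lower bounds for propositional resolution [7]. The function $\delta$ below is a predimension in the style of Hrushovski [8].

### 3.1 The circuit

For large $n$ there is a 4-regular graph $G$ on $n+1$ vertices, of girth at least 32, such that
$$d(U)\ge|U|/4\quad\text{whenever }|U|\le(n+1)/2 .$$
Here $d(U)$ counts the edges leaving $U$. Indeed, a random 4-regular graph has girth at least 32 with probability bounded away from zero [9]. With probability tending to one, its second eigenvalue $\lambda_2$ is below $3.5$ [10]. Its edge expansion is at least $(4-\lambda_2)/2$.

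If $1\le|U|<32$, then $U$ induces a forest, so $d(U)\ge2|U|+2$. Thus for $|U|\le(n+1)/2$ we have $d(U)\ge6$ when $|U|\ge2$, and $d(U)\ge8$ when $|U|\ge3$.

Delete one vertex of $G$ to obtain a graph $C$ with vertex set $V$. For $U\subseteq V$, let $i(U)$ count the edges of $C$ inside $U$, and set
$$\delta(U)=2|U|-i(U)=d(U)/2 .$$
The graph $C$ has $2n-2$ edges. For $2\le |U|\le n-1$ we have $\delta(U)\ge3$, by applying the bounds above to $U$ or to its complement in $G$. Hence $C$ is a circuit. Moreover:

- **(E1)** $\delta(U\cup W)\le\delta(U)+\delta(W)$, and a single vertex has $\delta=2$.
- **(E2)** If $|U|\le n/2$, then $|U|\le8\delta(U)$.
- **(E3)** $C$ has no Laman subgraph with between $3$ and $n/2$ vertices.

A child's vertices are among its parent's. So, after discarding unused members, every circuit in a derivation of $C$ has its vertices in $V$.

### 3.2 Levels

A set $U\subseteq V$ *covers* an edge if the edge belongs to $C$ or has both ends in $U$. It covers a graph if it covers all its edges.

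**Lemma 6.** Let $Z$ be a circuit with at most $n/2$ vertices, and let $e\in Z$. If $U$ covers $Z-e$, then $\delta(U\cup V(Z))\le\delta(U)$.

*Proof.* By (E3), the Laman graph $Z-e$ has an edge outside $C$. Hence $X=U\cap V(Z)$ has at least two vertices, and at most $2|X|-3$ edges of $Z-e$ lie inside $X$. At least $2|V(Z)\setminus U|$ of its edges therefore meet $V(Z)\setminus U$. They all belong to $C$, so
$$i(U\cup V(Z))\ge i(U)+2|V(Z)\setminus U|. \qquad ∎$$

Call a circuit *small* if it has at most $n/8$ vertices, and *large* otherwise. We assume $n\ge32$, so $K_4$'s are small. Define the *level*
$$\ell(D)=\min\{\delta(U): U\text{ covers }D,\ |U|\le n/2\},$$
with $\min\emptyset=\infty$. Taking $U=\emptyset$ gives $\ell(C)=0$.

**Lemma 7.** Let $D=\operatorname{CRes}(A,B,e)$ be large, with $\ell(D)\le n/64$.

- (i) $\ell(A),\ell(B)\le\ell(D)+4$.
- (ii) If $A$ is small, then $B$ is large and $\ell(A),\ell(B)\le\ell(D)$.

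*Proof.* Let $U$ attain $\ell(D)$. By (E2), $|U|\le n/8$. Adding the ends of $e$ to $U$ gives a cover of $D+e=A\cup B$, which proves (i).

If $A$ is small, then $U\cup V(A)$ covers $D+e$ and has at most $n/4$ vertices. Lemma 6 gives $\delta(U\cup V(A))\le\ell(D)$.

If $B$ were also small, we would have $|V(D)|\le n/4$ and $n/8<|U\cup V(D)|\le3n/8$. Lemma 6 with $Z=D$ would give $\delta(U\cup V(D))\le n/64$, contradicting (E2). ∎

### 3.3 Trees

We claim that if a node $D$ is large and $\ell(D)+4h\le n/64$, then its subtree contains a subdivided complete binary tree of height $h$.

Use induction on the size of the subtree. The case $h=0$ is trivial. If both children are large, apply the claim with $h-1$ to each, using Lemma 7(i). Otherwise apply it with $h$ to the large child, using Lemma 7(ii). Taking $D=C$ proves (a).

### 3.4 Derivations

Fix a derivation of $C$ and an integer $1\le j\le n/1024$. Call a member

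- *relevant* if its level is at most $4j+3$;
- *inner* if it is large and its level is below $4j$;
- *boundary* if it is large and its level is in $[4j,4j+3]$.

We show that the number $m$ of boundary members is at least $j$. The intervals $[4j,4j+3]$ are disjoint, so summing over $j$ proves (b).

Suppose $m<j$. By Lemma 7, children of inner members are relevant. If $D$ is inner with children $A,B$, put $R(D)=\{D\}\cup R(A)\cup R(B)$. For any other relevant $D$, put $R(D)=\{D\}$.

**Claim.** For each relevant $D$, some set $U_D$ covers every member of $R(D)$ and satisfies
$$|U_D|\le n/2,\qquad \delta(U_D)\le\ell(D)+4m .$$

The Claim finishes the proof. Starting at $C$ and repeatedly passing to a large child, we reach a boundary member $X\in R(C)$. Then $4j\le\ell(X)\le\delta(U_C)\le4m$, a contradiction.

*Proof of the Claim.* We use induction along the derivation. Only an inner member $D$, with children $A,B$, needs an argument.

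*Step 1: a crude cover.* By induction, $\delta(U_A),\delta(U_B)<8j$. Thus $U_A\cup U_B$ has $\delta\le16j\le n/64$, and by (E2) it has at most $128j\le n/8$ vertices. It covers all of $R(D)$, because $D\subseteq A\cup B$.

Extend it to an inclusion-maximal set $W$ with $|W|\le n/2$ and $\delta(W)\le n/64$. By (E2), $|W|\le n/8$. By Lemma 6 and maximality, $W$ contains all vertices of every small member of $R(D)$.

*Step 2: a dimension bound.* Fix a generic placement of $V$. A *stress* is a linear dependence among the rows of the rigidity matrix of the complete graph on $V$. Each circuit $X$ has a stress $\omega_X$ with support exactly $X$, unique up to scale.

If $X=\operatorname{CRes}(X',X'',e)$, then $\omega_X$ lies in the span of $\omega_{X'}$ and $\omega_{X''}$. Indeed, the combination cancelling $e$ is nonzero and supported in $X$.

Let $\pi$ delete the coordinates indexed by edges with both ends in $W$. Then $\pi\omega_X=0$ for small $X\in R(D)$. Hence all the vectors $\pi\omega_X$ with $X\in R(D)$ lie in the span of those coming from boundary members. This span has dimension at most $m$.

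*Step 3: an efficient cover.* We explore $R(D)$, maintaining a set $U$ that covers the visited members. Initially only $D$ is visited, and $U$ is a set $U_0$ attaining $\ell(D)$.

At each step we visit a new child $X'$ of a visited inner member $X$. Let $e$ be the edge eliminated at $X$, so that $e\in X'\subseteq X+e$. If $U$ covers $e$, we leave $U$ unchanged. Otherwise $e\notin C$, both ends of $e$ lie in $W$, and no previously visited member contains $e$. There are two cases.

- Suppose $\pi\omega_{X'}$ is outside the span of the vectors $\pi\omega_Y$ for previously visited $Y$. Add the ends of $e$ to $U$. This raises $\delta(U)$ by at most four, and by Step 2 it happens at most $m$ times.
- Otherwise some stress $\sigma=\omega_{X'}-\sum_Yc_Y\omega_Y$ has $\pi\sigma=0$. Since $\sigma(e)\ne0$, its support contains a circuit $Z$ through $e$. We have $V(Z)\subseteq W$, and $U$ covers $Z-e$. Add $V(Z)$ to $U$. By Lemma 6, this does not raise $\delta(U)$.

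In both cases the new $U$ covers $X'$. At the end, $U$ covers $R(D)$ and $\delta(U)\le\ell(D)+4m$. Also $U\subseteq U_0\cup W$, so $|U|\le n/4$. ∎

## 4. Proof of Theorem 4

Jackson and Owen [4] bound $c(L)$ from below by counting special solutions with multiplicity. We show that one generic collinear placement already has enough multiplicity. The main task is to prove that it is isolated.

For an edge $ij$, write $\Delta t=t_i-t_j$, and similarly for other functions on the vertices.

**Lemma 8.** Let $L$ be Laman on $\{1,\dots,n\}$, and let $t_1,\dots,t_n\in\mathbb C$ be algebraically independent over $\mathbb Q$. Suppose $y,s\in\mathbb C^n$ satisfy
$$(\Delta y)^2=\Delta t\,\Delta s\quad\text{on every edge of }L .$$
Then $y$ is a linear combination of $t$ and $\mathbf 1=(1,\dots,1)$.

*Proof.* Put $q_i(X)=t_iX^2-2y_iX+s_i$. On an edge $ij$ with *slope* $m=\Delta y/\Delta t$, we have
$$q_i-q_j=\Delta t\,(X-m)^2 .$$
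Call a connected component of the edges of one slope a *line*. A line $\lambda$ has a slope $m_\lambda$ and a vertex set $V_\lambda$ with $|V_\lambda|\ge2$. Distinct lines through a vertex have distinct slopes. The values
$$a_\lambda=q_i(m_\lambda),\qquad b_\lambda=q_i'(m_\lambda)\tag{1}$$
do not depend on $i\in V_\lambda$.

Introduce two unknowns for each vertex $i$, namely the coefficients of a polynomial $h_i$ of degree at most one. Introduce three unknowns $\alpha_\lambda,\beta_\lambda,\gamma_\lambda$ for each line. For $i\in V_\lambda$, consider the linear forms
$$F_{i\lambda}=h_i(m_\lambda)-\alpha_\lambda,\qquad G_{i\lambda}=h_i'(m_\lambda)-\beta_\lambda-\gamma_\lambda t_i .$$
We prove that these forms are linearly independent, and then count.

*Step 1: consequences of a relation.* Suppose $\sum(c_{i\lambda}F_{i\lambda}+d_{i\lambda}G_{i\lambda})=0$. For each line,
$$\sum_i c_{i\lambda}=\sum_i d_{i\lambda}=\sum_i d_{i\lambda}t_i=0 .\tag{2}$$
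For each vertex, the functional
$$\varphi_i(h)=\sum_\lambda\bigl(c_{i\lambda}h(m_\lambda)+d_{i\lambda}h'(m_\lambda)\bigr)$$
vanishes on polynomials of degree at most one. We show that it also vanishes on quadratics.

Fix $k$, and extend $\partial/\partial t_k$ from $\mathbb Q(t)$ to a derivation $\partial$ of the field $\mathbb C$. Let $q_i^\partial$ be obtained by applying $\partial$ to the coefficients of $q_i$. Differentiating (1) gives
$$q_i^\partial(m_\lambda)=\partial a_\lambda-b_\lambda\,\partial m_\lambda,\qquad (q_i^\partial)'(m_\lambda)=\partial b_\lambda-2t_i\,\partial m_\lambda .$$
By (2), $\sum_i\varphi_i(q_i^\partial)=0$. The coefficient of $X^2$ in $q_i^\partial$ is $1$ for $i=k$ and $0$ otherwise. Hence $\varphi_k(X^2)=0$.

*Step 2: independence.* Call a set of forms *closed* if it contains $F_{i\lambda}$ whenever it contains $G_{i\lambda}$. If the forms are dependent, take an inclusion-minimal closed dependent set $\mathcal F$, of size $N$. Deleting a $G$-form, or any form if there is no $G$-form, leaves a closed set. So $\mathcal F$ has rank $N-1$.

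Fix a nontrivial relation on $\mathcal F$. By minimality, no nonempty set of forms with zero coefficients can be deleted while preserving closedness. This has three consequences.

- Each vertex that occurs has at least four forms. With at most three, the corresponding functionals are Hermite interpolation conditions, which are independent on polynomials of degree at most two. Step 1 would make their coefficients zero.
- Each line with a $G$-form has at least three $G$-forms, by (2) and the distinctness of the $t_i$. It therefore has at least six forms, and it contributes three unknowns.
- Each other line that occurs has at least two $F$-forms, by (2). It contributes one unknown.

Thus $\mathcal F$ is a system in at most $N/2$ vertex unknowns and at most $N/2$ line unknowns. It has a two-dimensional space of solutions: take every $h_i$ equal to a common $h$, with $\alpha_\lambda=h(m_\lambda)$, $\beta_\lambda=h'$ and $\gamma_\lambda=0$. Its rank is therefore at most $N-2$, a contradiction.

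*Step 3: counting.* Suppose $\mathbf 1,t,y$ are linearly independent. A family $(h_i)$ extends to a common zero of all the forms if, on each line, $h_i(m_\lambda)$ is constant and $h_i'$ is an affine function of $t_i$. This holds for the four families
$$1,\qquad X,\qquad q_i'=2t_iX-2y_i,\qquad Xq_i'-2q_i=2y_iX-2s_i ,$$
by (1) and its consequence $2y_i=2t_im_\lambda-b_\lambda$. These four families are linearly independent.

If there are $\Lambda$ lines, Step 2 now gives $2\sum_\lambda|V_\lambda|\le 2n+3\Lambda-4$. The lines partition the independent graph $L$, so
$$2n-3=|L|\le\sum_\lambda(2|V_\lambda|-3)\le2n-4,$$
a contradiction. ∎

Fix $t$ as in Lemma 8. Consider placements $(\xi_i,y_i)\in\mathbb C^2$ pinned by $\xi_1=t_1$ and $y_1=y_2=0$. The squared edge lengths define a polynomial map $\Phi:\mathbb C^{2n-3}\to\mathbb C^{2n-3}$. Let $P_0$ be the placement $\xi=t$, $y=0$.

**Lemma 9.** $P_0$ is isolated in its fibre under $\Phi$.

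*Proof.* Suppose other points $(\xi^\nu,y^\nu)$ of the fibre converge to $P_0$. On each edge,
$$(\Delta\xi^\nu-\Delta t)(\Delta\xi^\nu+\Delta t)=-(\Delta y^\nu)^2 .$$
For large $\nu$ we have $y^\nu\neq0$, since otherwise connectivity of $L$ forces $\xi^\nu=t$. Put $\varepsilon_\nu=\|y^\nu\|$, and pass to a subsequence on which $y^\nu/\varepsilon_\nu\to y\ne0$.

The vectors $s^\nu=-2(\xi^\nu-t)/\varepsilon_\nu^2$ satisfy $s_1^\nu=0$ and $\Delta s^\nu\to(\Delta y)^2/\Delta t$. By connectivity they converge to some $s$. Lemma 8 now gives $y\in\operatorname{span}(\mathbf 1,t)$. Since $y_1=y_2=0$ and $t_1\ne t_2$, we get $y=0$, a contradiction. ∎

We use two standard facts about the multiplicity $\mu$ of an isolated point $P_0$ in a fibre of a polynomial map $\Phi:\mathbb C^N\to\mathbb C^N$.

- For every sufficiently small neighbourhood of $P_0$, each regular value close enough to $\Phi(P_0)$ has exactly $\mu$ preimages in that neighbourhood [11, §5].
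- $\mu$ is at least the product of the orders of vanishing at $P_0$ of the components of $\Phi-\Phi(P_0)$ [12, §12.4].

At $P_0$ all derivatives of $\Phi$ in the $y$-variables vanish, so its Jacobian has rank at most $n-1$. After an invertible linear change in the target, $n-2$ components vanish to order at least two. Hence $\mu\ge2^{n-2}$.

Near $P_0$, the pairwise squared distances determine $\xi_2$, then all $\xi_i$, then all products $y_iy_j$. So a congruence class contains at most two pinned placements near $P_0$, namely $(\xi,\pm y)$. Vectors with algebraically independent coordinates are dense and are regular values. We conclude:

> **(∗)** There is a sequence of vectors of squared edge lengths, each with algebraically independent coordinates and each realized by $2^{n-3}$ pairwise non-congruent placements, such that all these placements tend to $P_0$.

This proves Theorem 4. ∎

## 5. Proof of Theorem 3

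### Part (a)

Follow the derivation from Theorem 1. At a step $D=\operatorname{CRes}(A,B,e)$, the resultant $\operatorname{Res}_{x_e}(p_A,p_B)$ is nonzero because $p_A,p_B$ are non-proportional irreducibles. It involves only variables of $D$ and vanishes on all placements. Hence $p_D$ divides it, as observed in [1].

Factor the resultant. Then $p_D$ is the irreducible factor that becomes zero under the substitution $x_{ij}=(\xi_i-\xi_j)^2+(y_i-y_j)^2$.

For the running time, note that $\deg_{x_f}p_D$ is the algebraic degree of the squared length of $f$ over the field generated by those of $D-f$. This is at most $2^{2n-3}$, by Bézout's theorem for the pinned equations of $D-f$. So each $p_D$, each resultant and each substituted factor has $O(n)$ variables and degree $2^{O(n)}$. Each therefore has $2^{O(n^2)}$ coefficients.

The coefficient vector of $p_D$ spans the kernel of the substitution map restricted to the monomials of $p_D$. That map is an integer matrix of size $2^{O(n^2)}$ with entries of $2^{O(n)}$ bits. By Cramer's rule, the coefficients of $p_D$ have $2^{O(n^2)}$ bits.

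Resultants can be computed within the stated time by evaluation and interpolation. An integer polynomial with partial degrees $d_i$ can be factored in time polynomial in $\prod(d_i+1)$ and the coefficient length [13]. This proves (a).

### A lemma on numbers of terms

The case $k=1$ of the next lemma is the classical lemma of Hajós.

**Lemma 10.** Let $g$ be a complex polynomial whose Newton polytope has dimension $k$. Every nonzero multiple $F$ of $g^N$ has at least $\binom{N+k}{k}$ terms.

*Proof.* We use induction on $N+k$, the cases $N=0$ and $k=0$ being trivial. Choose real weights $w_i$ whose maximum on the Newton polytope of $g$ is attained exactly on a facet. Let $d$ be the largest weight of a term of $F$.

The weight-$d$ part of $F$ is divisible by the $N$th power of the top-weight part of $g$. It therefore has at least $\binom{N+k-1}{k-1}$ terms.

The polynomial $\sum_i w_ix_i\,\partial F/\partial x_i-dF$ has exactly the remaining monomials of $F$, and it is divisible by $g^{N-1}$. It is nonzero, since otherwise $F$, and hence its factor $g$, would be weighted homogeneous. So it has at least $\binom{N-1+k}{k}$ terms. Adding the two bounds proves the lemma. ∎

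### Part (b)

Let the wheel have $m=n-1$ rim vertices, and let $x_i$ be the squared length of the rim edge $\{i,i+1\}$, with indices modulo $m$. Give the spokes positive real lengths $r_1,\dots,r_m$, and write
$$x_i=r_i^2+r_{i+1}^2-2r_ir_{i+1}\cos\theta_i\qquad(i<m).$$
For $2\le k\le m$, define
$$Q_k=\prod_{\epsilon_2,\dots,\epsilon_{k-1}=\pm1}\Bigl(x_m-r_m^2-r_1^2+2r_mr_1\cos(\theta_1+\epsilon_2\theta_2+\dots+\epsilon_{k-1}\theta_{k-1})\Bigr).$$
Such products over signs are familiar for wheels; see [14].

This trigonometric polynomial is even in each $\theta_i$. It is therefore a polynomial in $x_1,\dots,x_{k-1},x_m$, monic in $x_m$, with coefficients continuous in $r$.

At $r=\mathbf 1$, the restriction of $Q_k$ to each of its $k$ coordinate axes is $\pm x_i^{2^{k-2}}$. So for $r$ near $\mathbf 1$, its Newton polytope has dimension at least $k-1$. Choose such an $r$ for which the specialization $F(x_1,\dots,x_m)$ of $p_C$ is nonzero.

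For generic real angles, the roots of $Q_m$ in $x_m$ are distinct, and each comes from a placement of the wheel. Hence $Q_m$ divides $F$.

For $i=m-1,\dots,k$ in turn, divide $F$ by the highest possible power of $x_i-(r_i-r_{i+1})^2$, and then set $x_i=(r_i-r_{i+1})^2$. The division preserves divisibility by powers of $Q_{i+1}$, because $Q_{i+1}$ is monic in $x_m$. The substitution sets $\theta_i=0$ and turns $Q_{i+1}$ into $Q_i^2$.

We end with a nonzero multiple of $Q_k^{2^{m-k}}$. Each of its monomials is obtained from a monomial of $p_C$ by deleting the other variables. By Lemma 10, the number of terms of $p_C$ is at least
$$\binom{2^{m-k}+k-1}{k-1}\ge\Bigl(\frac{2^{m-k}}{k}\Bigr)^{k-1}.$$
Taking $k=\lfloor m/2\rfloor$ proves (b).

### Part (c)

We use the following known theorem. If $C$ is a 3-connected circuit, then any complex placement with the same squared edge lengths as a generic placement is congruent to it. The real version is due to Berg–Jordán and Connelly, and the complex version to Gortler–Thurston. A proof is also given in [4].

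Let $e=uv$, and apply (∗) to $L=C-e$. Call the resulting vectors of squared lengths $z^\nu$. Their placements are congruent to generic ones, because the coordinates of $z^\nu$ are algebraically independent. By the theorem just quoted, the $2^{n-3}$ non-congruent placements give distinct values of $x_e$.

These values are roots of the nonzero polynomial $f_\nu(X)=p_C(z^\nu,X)$, and they all tend to $\tau=(t_u-t_v)^2\ne0$. Scale the coefficient vector of each $f_\nu$ to have norm one, and pass to a convergent subsequence. The limit is a nonzero multiple of $(X-\tau)^{2^{n-3}}$.

By Lemma 10, the limit has more than $2^{n-3}$ terms. Each of its exponents is an exponent of $x_e$ in $p_C$. ∎

## References

1. G. Malić, I. Streinu, *Combinatorial resultants in the algebraic rigidity matroid*, SoCG 2021; arXiv:2103.08432. Problem numbers refer to the arXiv version.
2. G. Malić, I. Streinu, *Computing circuit polynomials in the algebraic rigidity matroid*, SIAM J. Appl. Algebra Geom. 7 (2023); arXiv:2304.12435.
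3. G. Malić, I. Streinu, *Enumerating combinatorial resultant decompositions of 2-connected rigidity circuits*, arXiv:2309.12248.
4. B. Jackson, J. C. Owen, *Equivalent realisations of a rigid graph*, Discrete Appl. Math. 256 (2019); arXiv:1204.1228.
5. J. Capco, M. Gallet, G. Grasegger, C. Koutschan, N. Lubbes, J. Schicho, *The number of realizations of a Laman graph*, SIAM J. Appl. Algebra Geom. 2 (2018).
6. A. Lee, I. Streinu, *Pebble game algorithms and sparse graphs*, Discrete Math. 308 (2008).
7. E. Ben-Sasson, A. Wigderson, *Short proofs are narrow—resolution made simple*, J. ACM 48 (2001).
8. E. Hrushovski, *A new strongly minimal set*, Ann. Pure Appl. Logic 62 (1993).
9. B. Bollobás, *A probabilistic proof of an asymptotic formula for the number of labelled regular graphs*, European J. Combin. 1 (1980).
10. J. Friedman, *A proof of Alon's second eigenvalue conjecture and related problems*, Mem. Amer. Math. Soc. 195 (2008).
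11. V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser, 1985.
12. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
13. A. K. Lenstra, *Factoring multivariate integral polynomials*, Theoret. Comput. Sci. 34 (1984).
14. G. Agnarsson, J. B. Dunham, *On integer radii coin representations of the wheel graph*, arXiv:1005.3515.
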